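# The Minimax Regret of the Adaptive Multi-Armed Bandit, with the Sharp Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani and Hayes proved that regret $O(\sqrt{KT\ln K})$ is achievable in the $K$-armed bandit problem against an adaptive adversary. This order was recently shown to be optimal. We determine the minimax regret up to an additive $O(\sqrt{KT})$, in expectation and at every failure probability $\delta\le 1/2$, uniformly in $K$, $T$ and $\delta$. In particular, the minimax expected regret is $(1+o(1))\sqrt{KT\ln K/2}$ when $K\to\infty$ and $T/(K\ln K)\to\infty$. This improves the best previous leading constant by a factor of four, and no further improvement is possible. The same formula gives the optimal large-deviation behaviour for every fixed $K$.

## 1. Introduction

### 1.1 Setting

There are $K\ge2$ arms and a known horizon $T\ge1$. In round $t$ an adversary chooses $\ell_t\in[0,1]^K$ and the learner chooses an arm $I_t$. Both may randomize, independently of each other. The learner observes only $y_t=\ell_{t,I_t}$. An *adaptive* adversary sees all of the past. An *oblivious* adversary draws the whole loss sequence before play starts. Put

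$$R_j=\sum_{t=1}^T(y_t-\ell_{t,j}),\qquad R=\max_jR_j .$$

We study three minimax values.

- $V(T,K)$ is the infimum over learners of the supremum of $\mathbb E R$ over adaptive adversaries.
- $Q^{\rm ad}(T,K,\delta)$ is the infimum of all $x$ for which some learner guarantees $\Pr(R>x)\le\delta$ against every adaptive adversary.
- $Q^{\rm ob}(T,K,\delta)$ is defined in the same way for oblivious adversaries.

### 1.2 Previous results

The main theorem of Dani and Hayes [7] gives a learner such that, against adaptive adversaries and for all $\alpha>1$,

$$\Pr\big(R\ge(\alpha+7)\sqrt{KT\ln K}\big)\le1000\sqrt\alpha\,K^{1-\sqrt\alpha/8}.$$

The algorithm Exp3.P of Auer, Cesa-Bianchi, Freund and Schapire [2], as analysed in [4], has $R\le5.15\sqrt{KT\ln(K/\delta)}$ with probability at least $1-\delta$. To my knowledge, the best previous leading constant is that of Neu's Exp3-IX [11]. For every $\delta$, with probability at least $1-\delta$, it satisfies

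$$R\le2\sqrt{2KT\ln K}+\Big(\sqrt{2KT/\ln K}+1\Big)\ln(2/\delta).\tag{1}$$

Tuning the same analysis to $\delta$ gives $2\sqrt{KT(2\ln K+\ln(2/\delta))}+\ln(2/\delta)$.

Against oblivious adversaries, Audibert and Bubeck [1] removed the factor $\sqrt{\ln K}$. Gerchinovitz and Lattimore [9] showed that an oblivious adversary can force $R\ge\frac1{27}\sqrt{(K-1)T\ln(1/(4\delta))}$ with probability at least $\delta/2$, for $\delta<1/4$ and $T\ge32(K-1)\ln(2/\delta)$.

In 2026, Bacchiocchi, Cesari and Colomboni [3] proved that the factor $\sqrt{\ln K}$ is necessary against adaptive adversaries. They obtained $Q^{\rm ad}=\Theta(\sqrt{KT\ln(K/\delta)})$ for small $\delta$ and large $T$, and their argument also gives $V=\Theta(\sqrt{KT\ln K})$. Thus the minimax values were known up to constant factors.

### 1.3 New results

Let $\phi(x)=\ln\frac{\sinh(x/2)}{x/2}$, with $\phi(0)=0$. For real $k\ge1$ and $\lambda,x>0$, define

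$$\Lambda_k(\lambda)=\phi(k\lambda)-\frac1k\phi(\lambda)-\frac{k-1}k\phi((k-1)\lambda),\qquad 
\rho_K(x)=\inf_{\lambda>0}\frac{x+\Lambda_K(\lambda)}\lambda .$$

Put $B=\min\{T,\ \sqrt{8(K-1)T}+12K\}$. Considering the cases $T\le36K$ and $T>36K$ shows that $B\le6\sqrt{KT}$.

**Theorem 1 (algorithm).** *For every $\lambda>0$ there is an explicit learner such that, for every adaptive adversary and every arm $j$,*

$$\ln\mathbb E\,e^{\lambda R_j}\le T\Lambda_K(\lambda)+\lambda B\le\tfrac18(K-1)T\lambda^2+\lambda B .$$

Since $e^{\lambda R}\le\sum_je^{\lambda R_j}$, the choice $\lambda^2=8\ln K/(KT)$ gives, for all $\alpha>0$,

$$\Pr\big(R\ge\alpha\sqrt{KT\ln K}+B\big)\le K^{\,2-\sqrt8\,\alpha}.$$

This is our improvement of the theorem of Dani and Hayes. Equivalently, one learner satisfies, for every $\delta$, with probability at least $1-\delta$,

$$R\le\sqrt{KT\ln K/2}+\sqrt{KT/(8\ln K)}\,\ln(1/\delta)+B .$$

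Both leading coefficients are a quarter of those in (1). The next theorem shows that Theorem 1, with $\lambda$ tuned, is optimal up to an additive $O(\sqrt{KT})$.

**Theorem 2 (minimax values).** *Let $K\ge2$, $T\ge1$ and $0<\delta\le1/2$. Let $(\mathcal V,L)$ be any of the pairs*

$$\big(V(T,K),\ \ln K\big),\qquad\big(Q^{\rm ad}(T,K,\delta),\ \ln(K/\delta)\big),\qquad\big(Q^{\rm ob}(T,K,\delta),\ \ln(1/\delta)\big).$$

*Then*

$$T\rho_K(L/T)-54\sqrt{KT}\ \le\ \mathcal V\ \le\ T\rho_K(L/T)+6\sqrt{KT}.$$

In particular, $Q^{\rm ad}(T,K,\delta)=Q^{\rm ob}(T,K,\delta/K)+O(\sqrt{KT})$. Up to this error, adaptivity costs exactly a union bound over the arms.

Write $\mathrm{kl}(b,a)=b\ln\frac ba+(1-b)\ln\frac{1-b}{1-a}$.

**Corollary 3.**

*(a) In each case of Theorem 2, if $L\to\infty$ and $T/(KL)\to\infty$, then*

$$\mathcal V=(1+o(1))\sqrt{(K-1)TL/2}.$$

*Whenever $T\ge KL^{3/2}$, we have $\mathcal V=\sqrt{(K-1)TL/2}+O(\sqrt{KT})$.*

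*(b) For fixed $K\ge2$ and $x>0$, both $Q^{\rm ad}(T,K,e^{-xT})/T$ and $Q^{\rm ob}(T,K,e^{-xT})/T$ converge to $\rho_K(x)$ as $T\to\infty$.*

*(c) If $K\to\infty$ and $(K\ln K)/T\to y\in(0,\infty)$, then*

$$V(T,K)/T\to\sup\{b-a:\ 0<a<b<1,\ \mathrm{kl}(b,a)\le y\}.$$

With full information the minimax regret is asymptotically $\sqrt{T\ln K/2}$ [5, 6]. By (a), bandit feedback multiplies it asymptotically by exactly $\sqrt K$.

The constants 6 and 54 are not optimized, and the lower bound is informative only for large $L$. We do not determine the coefficient of $\sqrt T$ when $K$ and $\delta$ are both fixed.

### 1.4 Methods and credit

The learner uses mirror descent with the square-root regularizer, that is, the INF method [1]. Biased estimates go back to [2], and centred estimates are used in [12]. Choosing the estimator and the sampling distribution together under exponential-moment constraints is the principle of high-probability exploration by optimization [10, 8]. We add three ingredients:

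- an estimator whose centre and bias are chosen from the exact exponential moment;
- a concavity lemma showing that uniform weights are the worst case;
- a tilt of the sampling distribution that absorbs all remaining fluctuations.

The adaptive lower bound uses the idea from [3] of planting many good arms and switching them off adaptively. Our adversary switches an arm off according to its likelihood ratio. It also adjusts the unplanted arms so that the observed losses are *exactly* i.i.d., whatever the learner does.

We use standard facts freely, including the convexity of $\mathrm{kl}$ and Pinsker's inequality $\mathrm{kl}(b,a)\ge2(b-a)^2$.

## 2. The functions $\Lambda$ and $\rho$

Fix $\lambda>0$. For $w\in(0,1)$ and $X\sim\mathrm{Ber}(w)$, let

$$\kappa_w(\theta)=\ln\mathbb E\,e^{\theta(X-w)}=\ln(1-w+we^\theta)-w\theta .$$

Define

$$s=\frac\lambda w,\qquad\theta_0=\ln\frac{(1-w)(e^\lambda-1)}{w(e^s-e^\lambda)},\qquad\theta_1=\theta_0+s,$$

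$$c(w)=-\frac{\theta_0}s,\qquad m(w)=c(w)-\frac{\Lambda_{1/w}(\lambda)}\lambda .$$

**Lemma 4.** *We have $\theta_0<0<\theta_1$, $\ \kappa_w(\theta_0)=\kappa_w(\theta_1)=\Lambda_{1/w}(\lambda)>0$, and $0<m(w)<c(w)<1$. For every $y\in[0,1]$,*

$$\mathbb E\exp\Big(\lambda\Big[m(w)+\frac Xw\big(y-c(w)\big)-y\Big]\Big)\le1.\tag{2}$$

*Proof.* Substitution gives

$$1-w+we^{\theta_0}=(1-w)\frac{e^s-1}{e^s-e^\lambda},\qquad 1-w+we^{\theta_1}=e^\lambda(1-w+we^{\theta_0}).$$

Since $ws=\lambda$, it follows that

$$\kappa_w(\theta_1)=\kappa_w(\theta_0)=\ln(e^s-1)-w\ln\frac{e^{ws}-1}w-(1-w)\ln\frac{e^s-e^{ws}}{1-w}.$$

Insert $\ln(e^x-1)=x/2+\ln x+\phi(x)$. The linear and logarithmic terms cancel, leaving

$$\phi(s)-w\phi(ws)-(1-w)\phi((1-w)s)=\Lambda_{1/w}(\lambda).$$

The function $\kappa_w$ is strictly convex, with minimum $0$ at $0$. Hence $\theta_0<0<\theta_1$ and $\Lambda_{1/w}(\lambda)>0$, which gives $m(w)<c(w)<1$. Also $\lambda m(w)=-\ln(1-w+we^{\theta_0})>0$.

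Finally, the exponent in (2) equals $(\theta_0+sy)(X-w)-\Lambda_{1/w}(\lambda)$. By convexity, $\kappa_w(\theta_0+sy)\le\Lambda_{1/w}(\lambda)$. ∎

**Lemma 5.** *The function $k\mapsto\Lambda_k(\lambda)$ is concave on $[1,\infty)$, and $\Lambda_k(\lambda)\le(k-1)\lambda^2/8$.*

*Proof.* Let $\chi(x)=x\phi(\lambda x)$, a smooth odd function on $\mathbb R$. We first show that $\chi^{(4)}\le0$ on $[0,\infty)$. We have $\chi(x)=(2/\lambda)\psi(\lambda x/2)$, where $\psi(x)=x\ln(\sinh x/x)$. Differentiation gives

$$\psi^{(4)}(x)=-\frac2{x^3}+\frac{8\cosh x}{\sinh^3x}-\frac{4x}{\sinh^2x}-\frac{6x}{\sinh^4x}=-\frac{P(2x)}{8x^3\sinh^4x},$$

where

$$P(y)=2\cosh2y-8\cosh y+6+y^4\cosh y+2y^4-4y^3\sinh y .$$

The function $P$ is even and $P(0)=0$. For even $n\ge2$, the coefficient of $y^n/n!$ in $P$ is

$$2^{n+1}-8+n(n-1)(n-2)(n-7)+48\cdot\mathbf 1\{n=4\}.$$

This is zero for $n=2,4,6$ and positive for $n\ge8$. So $P\ge0$, as required.

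Since $k\Lambda_k(\lambda)=\chi(k)-\chi(k-1)-\chi(1)$ and $\chi$ is odd,

$$\Lambda_k(\lambda)=\int_0^1\!\!\int_0^1\chi''(kt-y)\,dy\,dt=\frac1k\int_0^1\!\!\int_0^{k-1}\chi''(x+y)\,dx\,dy.\tag{3}$$

Differentiate the first expression twice in $k$. As $\chi^{(4)}$ is odd,

$$\partial_k^2\Lambda_k(\lambda)=\int_0^\infty\chi^{(4)}(z)\,[\omega(z)-\omega(-z)]\,dz,\qquad\omega(z)=\int_0^1t^2\,\mathbf 1\{z\le kt\le z+1\}\,dt .$$

For $z\ge1$ we have $\omega(-z)=0$. For $0<z<1$,

$$\omega(-z)=\int_0^{(1-z)/k}t^2\,dt\le\int_{z/k}^{1/k}t^2\,dt\le\omega(z).$$

This proves concavity.

Finally, $\chi''$ is concave on $[0,\infty)$ and $\chi(x)=\lambda^2x^3/24+O(x^5)$. So $\chi''(x)\le\lambda^2x/4$ for $x\ge0$. The second expression in (3) now gives $\Lambda_k(\lambda)\le(k-1)\lambda^2/8$. ∎

Call a pair $(a,b)$ *admissible* if $0<a<b<1$ and $a':=a-\frac{b-a}{K-1}>0$. For such a pair put

$$J_K(a,b)=\frac1K\mathrm{kl}(b,a)+\frac{K-1}K\mathrm{kl}(a',a).$$

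**Lemma 6.** *For $x>0$, $\ \rho_K(x)=\sup\{b-a:\ (a,b)\text{ admissible},\ J_K(a,b)\le x\}$.*

*Proof.* Let $w=1/K$. Admissible pairs correspond to positively correlated, fully supported laws of $(X,Y)\in\{0,1\}^2$ with $\mathbb EX=w$, through

$$a=\mathbb EY,\qquad b=\mathbb E[Y\mid X=1],\qquad a'=\mathbb E[Y\mid X=0].$$

The number $J_K(a,b)$ is the mutual information of $X$ and $Y$. It therefore also equals $\mathbb E\,\mathrm{kl}(w_Y,w)$, where $w_y=\Pr(X=1\mid Y=y)$.

Recall that $\mathrm{kl}(v,w)\ge\theta(v-w)-\kappa_w(\theta)$, with equality when $v=w+\kappa_w'(\theta)$. By Lemma 4, for every $\lambda>0$,

$$J_K(a,b)\ge\mathbb E[(\theta_0+sY)(X-w)]-\Lambda_K(\lambda)=\lambda(b-a)-\Lambda_K(\lambda).\tag{4}$$

So the supremum is at most $\rho_K(x)$.

Conversely, given $\lambda$, set $w_y=w+\kappa_w'(\theta_y)$ for $y=0,1$. Then $0<w_0<w<w_1<1$. Setting $a=(w-w_0)/(w_1-w_0)$ defines an admissible pair with equality in (4). Write $r(\lambda)$ and $J(\lambda)$ for its values of $b-a$ and $J_K$. The function $J(\lambda)$ is continuous and satisfies $0\le J(\lambda)\le\lambda$.

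If $J(\lambda)=x$ for some $\lambda$, then $r(\lambda)=(x+\Lambda_K(\lambda))/\lambda\ge\rho_K(x)$. Otherwise $J(\lambda)<x$ for all $\lambda$. In that case $r(\lambda)\ge\Lambda_K(\lambda)/\lambda\ge\rho_K(x)-x/\lambda$, and we let $\lambda\to\infty$. ∎

## 3. The upper bound

If $B=T$, every learner satisfies Theorem 1, because $R_j\le T$. So assume $B<T$. Then $T>12K$.

### 3.1 The learner

Put

$$\eta=\sqrt{\frac2T\cdot\frac{\sqrt K-1}{\sqrt K+1}},\qquad\mathcal W=\Big\{w\in\mathbb R^K:\ \sum_jw_j=1,\ \ w_j\ge4\eta^2\text{ for all }j\Big\}.$$

The uniform vector belongs to $\mathcal W$, since $4\eta^2K\le8K/T<1$. The Bregman divergence of $-2\sum_j\sqrt{w_j}$ is

$$D(v,w)=\sum_j\frac{(\sqrt{v_j}-\sqrt{w_j})^2}{\sqrt{w_j}}.$$

Start with $w^1$ uniform. In round $t$, write $w=w^t$ and do the following.

1. Draw $I_t=i$ with probability
$$p_i\ \propto\ w_i\exp\Big(-\lambda c(w_i)-\frac{\lambda\eta}{\sqrt{w_i}-\eta}\Big).$$
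2. Form the vector $g=g(I_t,y_t)$, where
$$g_j(i,y)=m(w_j)+\mathbf 1\{i=j\}\,\frac{y-c(w_j)}{w_j}.$$
3. Set $w^{t+1}=\arg\min_{v\in\mathcal W}\{\eta\langle v,g\rangle+D(v,w)\}$.

Note that the estimator divides by $w_j$, although the arm is drawn from $p$.

### 3.2 Proof of Theorem 1

Fix $u\in\mathcal W$. Consider one round, and write $i=I_t$ and $w^+=w^{t+1}$.

**Step 1: a pathwise inequality.** First-order optimality of $w^+$ gives the usual three-point inequality

$$\eta\langle w-u,g\rangle\le D(u,w)-D(u,w^+)+\big[\eta\langle w-w^+,g\rangle-D(w^+,w)\big].$$

Put $h_j=\eta g_j\sqrt{w_j}$ and $x_j=\sqrt{w^+_j/w_j}$. If $h_j>-1$, maximizing a quadratic in $x_j$ shows that coordinate $j$ contributes to the bracket

$$\sqrt{w_j}\,\big[h_j(1-x_j^2)-(x_j-1)^2\big]\le\sqrt{w_j}\,\frac{h_j^2}{1+h_j}.$$

For $j\ne i$, Lemma 4 gives $0<g_j<1$, so the contribution is at most $\eta^2w_j$. For $j=i$, it gives $|g_i|\le1/w_i$. Then $|h_i|\le\eta/\sqrt{w_i}\le1/2$, and the contribution is at most $\eta^2/(\sqrt{w_i}-\eta)$.

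By the definition of $g$, we also have $y_t=\langle w,g\rangle+c(w_i)-\sum_jw_jm(w_j)$. Define

$$\Delta_t=y_t-\langle u,\ell_t\rangle+\frac{D(u,w^+)-D(u,w)}\eta,\qquad 
C_i=c(w_i)-\sum_jw_jm(w_j)+\eta+\frac\eta{\sqrt{w_i}-\eta}.$$

We have shown that

$$\Delta_t\le C_{I_t}+\langle u,\ g(I_t,y_t)-\ell_t\rangle.\tag{5}$$

**Step 2: the average of the $C_i$.** By Lemma 5 and Jensen's inequality,

$$\sum_iw_i\big(c(w_i)-m(w_i)\big)=\frac1\lambda\sum_iw_i\Lambda_{1/w_i}(\lambda)\le\frac{\Lambda_K(\lambda)}\lambda .$$

Since $\sqrt{w_i}\ge2\eta$, we have $w_i/(\sqrt{w_i}-\eta)\le\sqrt{w_i}+2\eta$. Hence

$$\sum_iw_iC_i\le\bar C:=\frac{\Lambda_K(\lambda)}\lambda+\eta(\sqrt K+1)+2\eta^2K .$$

**Step 3: the tilt.** The sampling distribution is $p_i=w_ie^{-\lambda C_i}/Z$, where $Z=\sum_iw_ie^{-\lambda C_i}$. Jensen's inequality gives $Z\ge e^{-\lambda\bar C}$.

Let $\mathbb E_t$ denote expectation given the past and $\ell_t$. Using (5), then convexity of the exponential, then (2),

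$$\mathbb E_te^{\lambda\Delta_t}\le\frac1Z\sum_iw_i\,e^{\lambda\langle u,\,g(i,\ell_{t,i})-\ell_t\rangle}\le\frac1Z\sum_ju_j\sum_iw_i\,e^{\lambda(g_j(i,\ell_{t,i})-\ell_{t,j})}\le\frac1Z\le e^{\lambda\bar C}.$$

Therefore $\mathbb E\exp(\lambda\sum_t\Delta_t)\le e^{\lambda T\bar C}$.

**Step 4: the comparator.** Given an arm $j$, take $u_i=4\eta^2$ for $i\ne j$ and put the remaining mass on $j$. Then $\langle u,\ell_t\rangle\le\ell_{t,j}+4\eta^2K$, and

$$D(u,w^1)=2\sqrt K-2\sum_i\sqrt{u_i}\le2(\sqrt K-1).$$

Telescoping gives $R_j\le\sum_t\Delta_t+2(\sqrt K-1)/\eta+4\eta^2KT$. Consequently

$$\frac1\lambda\ln\mathbb Ee^{\lambda R_j}-\frac{T\Lambda_K(\lambda)}\lambda\le\frac{2(\sqrt K-1)}\eta+\eta T(\sqrt K+1)+6\eta^2KT\le\sqrt{8(K-1)T}+12K=B .$$

The second inequality of Theorem 1 follows from Lemma 5. ∎

### 3.3 The upper bounds in Theorem 2

Against an adaptive adversary, Theorem 1 gives $\mathbb Ee^{\lambda R}\le K\exp(T\Lambda_K(\lambda)+\lambda B)$. Against an oblivious adversary, condition on the loss sequence. Then $R=R_j$ for a fixed $j$, and the factor $K$ disappears.

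Apply Jensen's inequality for $V$ and Markov's inequality for the two quantiles. In each case

$$\mathcal V\le\frac{L+T\Lambda_K(\lambda)}\lambda+B .$$

Taking the infimum over $\lambda$ gives $\mathcal V\le T\rho_K(L/T)+B$. ∎

## 4. The lower bounds

### 4.1 Two elementary estimates

**Lemma 7.** *Let $0<a<b<1$, $r=b-a$, $d=\mathrm{kl}(b,a)$ and $\sigma=\ln\frac{b(1-a)}{a(1-b)}$. Then $r\sigma\sqrt{b(1-b)}\le2d$.*

*Proof.* Write $\sigma=\alpha+\beta$, where $\alpha=\ln\frac ba>0$ and $\beta=\ln\frac{1-a}{1-b}>0$. Then $r=b(1-e^{-\alpha})=(1-b)(e^\beta-1)$, so

$$d=b(\alpha-1+e^{-\alpha})+(1-b)(e^\beta-1-\beta).$$

Both terms are nonnegative. The inequality $\tanh(\alpha/2)\le\alpha/2$ is equivalent to $\alpha(1-e^{-\alpha})\le2(\alpha-1+e^{-\alpha})$. So $r\alpha\le2d$, and $r\alpha\sqrt{b(1-b)}\le d$.

Also $(1-b)\beta^2\le2d$ and $r^2\le d/2$, so $r\beta\sqrt{b(1-b)}\le d$. Add the two bounds. ∎

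**Lemma 8.** *Let $0<a'<a<1$, let $k_0>0$ be real, and let $U\sim\mathrm{Bin}(k,a)$ with $k\ge0$. Then*

$$\Pr\big(U\le ka-\min(k,k_0)(a-a')+2\sqrt k\big)\ge\tfrac34e^{-k_0\mathrm{kl}(a',a)}.$$

*Proof.* The case $k=0$ is trivial. Otherwise let $f=a-\min(1,k_0/k)(a-a')$ and $f^+=f+1/\sqrt k$. The event is $\{U\le kf+2\sqrt k\}$. By convexity, $k\,\mathrm{kl}(f,a)\le k_0\,\mathrm{kl}(a',a)$.

If $f^+\ge a$, Chebyshev's inequality shows that the event has probability at least $3/4$.

If $f^+<a$, Chebyshev's inequality shows that $\mathrm{Bin}(k,f^+)$ gives mass at least $3/4$ to $[kf,kf+2\sqrt k]$. The log-likelihood ratio of $\mathrm{Bin}(k,f^+)$ to $\mathrm{Bin}(k,a)$ is a decreasing affine function of the outcome. On this interval it is therefore at most

$$k\,[\mathrm{kl}(f,a)-\mathrm{kl}(f,f^+)]\le k_0\,\mathrm{kl}(a',a).$$

Changing measure proves the claim. ∎

### 4.2 Parameters

Fix a learner and a number $L>0$. Put

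$$H=\sqrt{KT},\qquad n=T/K,\qquad x^*=T\rho_K(L/T)-47H .$$

All three minimax values are nonnegative, because the zero loss sequence gives $R=0$. So we may assume $x^*>0$.

By Lemma 6 there is an admissible pair $(a,b_0)$ with $TJ_K(a,b_0)\le L$ and $(b_0-a)T\ge T\rho_K(L/T)-H$. Define

$$z_0=(b_0-a)T/H\ge46,\qquad z=z_0-12\ge34,\qquad r=zH/T,\qquad b=a+r .$$

The pair $(a,b)$ is admissible. From now on $a'$, $d$ and $\sigma$ refer to this pair, and $v=b(1-b)$. We have

$$x^*\le rT-34H,\qquad\frac{1-b}{1-a}\ge\frac{12}{z_0}\ge\frac1z,\qquad nd\ge2z^2,\qquad L\ge2z_0^2.\tag{6}$$

The second of these follows from $r\le(z/z_0)(1-a)$. The last two follow from Pinsker's inequality, using $L\ge n\,\mathrm{kl}(b_0,a)$.

By convexity, $J_K(a,b)\le(z/z_0)J_K(a,b_0)$. Hence

$$(1+11/z)\,TJ_K(a,b)\le(1-1/z_0)L\le L-2z_0.\tag{7}$$

### 4.3 Many arms remain plausible

The *transcript* is the sequence $(I_t,y_t)_{t\le T}$. Let $P_0$ be its law when all losses are independent $\mathrm{Ber}(b)$ variables. Let $N_j$ be the number of pulls of arm $j$, and put

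$$M_j=\sum_{t:\,I_t=j}(y_t-b),\qquad S_j(t)=\sum_{\tau\le t:\,I_\tau=j}\ln\frac{b^{y_\tau}(1-b)^{1-y_\tau}}{a^{y_\tau}(1-a)^{1-y_\tau}}.$$

Then $S_j:=S_j(T)=dN_j+\sigma M_j$.

Call arm $j$ *live at time $t$* if $e^{-S_j(\tau)}\le2z^2$ for all $0\le\tau\le t$. Call it a *candidate* if it is live at time $T$ and $S_j\le(1+11/z)nd$. Let $\mathcal E$ be the set of transcripts satisfying all of the following:

- (E1) $(\sum_jM_j)^2+\sum_jM_j^2\le16vH^2$.
- (E2) $\sum_je^{-S_j}\le Kz$.
- (E3) At most $K/(2z)$ arms are not live at time $T$.

Let $U_j$ be the total loss of arm $j$ in the $T-N_j$ rounds in which it is not pulled. Define the event

$$A_j=\big\{U_j\le(T-N_j)a-\min(T-N_j,\,T-n)(a-a')+2\sqrt T\big\}.$$

**Lemma 9.** *We have $P_0(\mathcal E^c)\le\frac1{8K}+\frac2z<\frac18$. Every transcript in $\mathcal E$ has at least $K/(2z)$ candidates. If the transcript is in $\mathcal E$ and $A_j$ holds for some candidate $j$, then $R\ge x^*$.*

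*Proof.* Under $P_0$, orthogonality of martingale increments shows that the left side of (E1) has mean $2vT$. Each process $e^{-S_j(t)}$ is a nonnegative martingale of mean one. By the maximal inequality, each arm ceases to be live with probability at most $1/(2z^2)$. Markov's inequality now bounds the failure probabilities of (E1), (E2) and (E3) by $1/(8K)$, $1/z$ and $1/z$.

Fix a transcript in $\mathcal E$. Let $M$ be any one of $M_1,\dots,M_K$ or their sum. By (E1) and Lemma 7,

$$|M|\le2H,\qquad\sigma|M|\le8dH/r=8dT/z.\tag{8}$$

Write $x_+=\max(x,0)$ and note that $x_+\le x+e^{-x}$. By (E2), (6) and (8),

$$\sum_j(S_j)_+\le dT+8dT/z+Kz\le(1+9/z)\,dT .$$

So at most $K\frac{z+9}{z+11}\le K(1-1/z)$ arms have $S_j>(1+11/z)nd$. Together with (E3), this leaves at least $K/(2z)$ candidates.

For a candidate $j$,

$$N_j=(S_j-\sigma M_j)/d\le n+11n/z+8T/z\le n+14T/z,$$

so $r(N_j-n)_+\le14H$. Note that $(T-n)(a-a')=nr$ and $a-a'\le r$. On $A_j$, the total loss of arm $j$ is therefore

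$$bN_j+M_j+U_j\le aT+r(N_j-n)+r(N_j-n)_++2H+2\sqrt T\le aT+32H .$$

The learner's total loss is $bT+\sum_jM_j\ge bT-2H$. Thus $R\ge rT-34H\ge x^*$. ∎

Put $\gamma=\frac34e^{-(T-n)\mathrm{kl}(a',a)}$. By Lemma 8, $A_j$ has conditional probability at least $\gamma$ whenever the transcript is fixed and $U_j$ is conditionally $\mathrm{Bin}(T-N_j,a)$.

Since $TJ_K(a,b)=nd+(T-n)\mathrm{kl}(a',a)$, inequality (7) shows that every candidate satisfies

$$\gamma e^{-S_j}\ge\tfrac34e^{2z_0-L}\ge4z^5e^{-L}.\tag{9}$$

The last step uses $e^{2z_0}\ge e^{24}(2z)^5/5!$.

### 4.4 The oblivious adversary

Let $L=\ln(1/\delta)$. Choose one arm uniformly at random. Give it independent $\mathrm{Ber}(a)$ losses, and give all other arms independent $\mathrm{Ber}(b)$ losses.

If arm $j$ is chosen, the transcript has density $e^{-S_j}$ with respect to $P_0$. Given the transcript, $U_j$ is then $\mathrm{Bin}(T-N_j,a)$. By Lemma 9 and (9),

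$$\Pr(R\ge x^*)\ge\frac1K\,\mathbb E_{P_0}\Big[\mathbf 1_{\mathcal E}\sum_{j\text{ candidate}}\gamma e^{-S_j}\Big]\ge\frac78\cdot\frac1{2z}\cdot4z^5\delta>\delta .$$

Hence $Q^{\rm ob}(T,K,\delta)\ge x^*$.

### 4.5 The adaptive adversary

Let $q=1/(2z^3)$. Before play, draw independent hidden bits $G_1,\dots,G_K\sim\mathrm{Ber}(q)$. In round $t$, put $\pi_j=qe^{-S_j(t-1)}$. Draw the losses independently, with $\ell_{t,j}\sim\mathrm{Ber}(\mu_{t,j})$, where

$$\mu_{t,j}=\begin{cases}a&\text{if $j$ is live at time $t-1$ and }G_j=1,\\[2pt] \dfrac{b-\pi_ja}{1-\pi_j}&\text{if $j$ is live at time $t-1$ and }G_j=0,\\[6pt] b&\text{otherwise.}\end{cases}$$

A live arm has $\pi_j\le1/z\le(1-b)/(1-a)$ by (6), so the middle value lies in $[b,1]$. That value equals $b+r\pi_j/(1-\pi_j)$, so every mean is at most $b+r$.

**Lemma 10.** *Against this adversary the transcript has law $P_0$. Given the transcript, the pairs $(G_j,U_j)$ are independent. If $j$ is live at time $T$, then $G_j=1$ has conditional probability $qe^{-S_j}$. Given also $G_j=1$, the variable $U_j$ is then $\mathrm{Bin}(T-N_j,a)$.*

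*Proof.* The joint probability of the hidden bits and of all actions and losses through time $t$ is

$$\prod_{\tau\le t}\Pr(I_\tau\mid\text{transcript before }\tau)\ \cdot\ \prod_j\Big[q^{G_j}(1-q)^{1-G_j}\prod_{\tau\le t}\mu_{\tau,j}^{\ell_{\tau,j}}(1-\mu_{\tau,j})^{1-\ell_{\tau,j}}\Big].$$

Each $\mu_{\tau,j}$ depends only on $G_j$ and the transcript. For a fixed transcript, the $j$th bracket thus involves only $G_j$ and the unobserved losses of arm $j$. This proves conditional independence.

The formula also shows that, given the transcript and $G_j$, those unobserved losses are independent with means $\mu_{\tau,j}$. This gives the claim about $U_j$. Summing them out shows that the posterior of $G_j$ changes only when the loss of arm $j$ is observed.

We show by induction that the posterior probability of $G_j=1$ is $qe^{-S_j(t)}$ as long as $j$ is live. This holds at time zero. Suppose a live arm with posterior $\pi_j$ is pulled. The observed loss has conditional mean

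$$\pi_ja+(1-\pi_j)\frac{b-\pi_ja}{1-\pi_j}=b .$$

By Bayes' rule, observing $y$ multiplies the posterior by $(a/b)^y\big((1-a)/(1-b)\big)^{1-y}$. This completes the induction.

An arm that is not live also has mean $b$. So $y_t$ is $\mathrm{Ber}(b)$ given $I_t$ and the earlier transcript, and the transcript has law $P_0$. ∎

Fix a transcript in $\mathcal E$. By Lemma 10 and (9), the events $\{G_j=1\}\cap A_j$, for candidates $j$, are conditionally independent. Each has conditional probability at least $q\cdot4z^5e^{-L}=2z^2e^{-L}$. There are at least $K/(2z)$ candidates, so Lemma 9 gives

$$\Pr(R\ge x^*)\ge\Big(1-\frac1{8K}-\frac2z\Big)\Big(1-\exp\big(-zKe^{-L}\big)\Big).\tag{10}$$

**The quantile.** Take $L=\ln(K/\delta)$. By (10) and the concavity of $1-e^{-34\delta}$ on $[0,1/2]$,

$$\Pr(R\ge x^*)\ge\tfrac78(1-e^{-34\delta})\ge\tfrac78\cdot2\delta\,(1-e^{-17})>\delta .$$

Hence $Q^{\rm ad}(T,K,\delta)\ge x^*$.

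**The expectation.** Take $L=\ln K$. By (6), $K\ge z$. By (10), the event $F=\{R<x^*\}$ has

$$\Pr(F)\le\frac1{8K}+\frac2z+e^{-z}\le\frac3z .$$

Since $\mu_{t,1}\le b+r$, we always have $R\ge R_1\ge-rT-\Xi$, where

$$\Xi=\Big|\sum_t(y_t-b)\Big|+\Big|\sum_t(\ell_{t,1}-\mu_{t,1})\Big| .$$

The first sum is a martingale in the filtration of the transcript, and the second is a martingale in the full filtration. Each has variance at most $T/4$, so $\mathbb E\,\Xi\le\sqrt T$. Using $0<x^*\le rT=zH$,

$$\mathbb ER\ge x^*-(x^*+rT)\Pr(F)-\sqrt T\ge x^*-7H=T\rho_K(L/T)-54H .$$

The learner was arbitrary, so this completes the proof of Theorem 2. ∎

## 5. Proof of Corollary 3

**(a)** Put $y=(K-1)x$. We claim that

$$(1-y)\sqrt{y/2}\le\rho_K(x)\le\sqrt{y/2}.\tag{11}$$

The upper bound follows from $\Lambda_K(\lambda)\le(K-1)\lambda^2/8$. For the lower bound, note that for $0<r<1/2$,

$$\mathrm{kl}\big(\tfrac12\pm r,\tfrac12\big)=\sum_{k\ge1}\frac{(2r)^{2k}}{2k(2k-1)}\le\frac{2r^2}{1-4r^2}.$$

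Hence

$$J_K\big(\tfrac12,\tfrac12+r\big)\le\frac{2r^2}{(K-1)(1-4r^2)} .$$

The right side equals $x$ when $r=\sqrt{y/2}\,(1+2y)^{-1/2}$. This $r$ is less than $1/2$ and at least $(1-y)\sqrt{y/2}$, so Lemma 6 gives (11).

Theorem 2 and (11) now imply

$$\Big|\mathcal V-\sqrt{(K-1)TL/2}\Big|\le\Big(54+\frac{KL^{3/2}}T\Big)\sqrt{KT}.$$

Both assertions of (a) follow.

**(b)** The function $\rho_K$ is a finite infimum-valued function on $(0,\infty)$, taken over functions affine in $x$. It is therefore concave and continuous there. Divide the bounds of Theorem 2 by $T$, and use $L/T\to x$.

**(c)** Let $\rho_\infty(y)$ be the supremum in the statement. It is nondecreasing. Convexity of $\mathrm{kl}$ gives $\rho_\infty(\tau y)\ge\tau\rho_\infty(y)$ for $0<\tau<1$, so it is continuous on $(0,\infty)$.

Every admissible pair satisfies $KJ_K(a,b)\ge\mathrm{kl}(b,a)$. Every fixed pair $0<a<b<1$ is admissible for large $K$ and satisfies $KJ_K(a,b)=\mathrm{kl}(b,a)+O(1/K)$. By Lemma 6, it follows that $\rho_K(y_K/K)\to\rho_\infty(y)$ whenever $y_K\to y>0$.

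Apply this with $y_K=(K\ln K)/T$. Since $\sqrt{KT}=o(T)$ in this regime, Theorem 2 gives the result. ∎
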